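# Interpolation of compact operators on tuples of Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when compactness of operators is preserved by the real methods of interpolation for several Banach spaces, including those of Sparr, Fernandez and Cobos–Peetre. For arbitrary tuples we describe all sets of endpoints whose compactness forces compactness between two $J$-spaces or between two $K$-spaces. The two answers differ. The $K$-method can destroy compactness even when all the spaces are Hilbert spaces and every endpoint restriction is compact. We also obtain an optimal estimate for the measure of non-compactness and a multilinear compactness theorem for the $J$-method.

## 1. Introduction

Interpolation of more than two Banach spaces arises whenever a scale of function spaces depends on several parameters, as for anisotropic Besov spaces and spaces with dominating mixed smoothness. Real methods for this purpose were introduced by Sparr [15] and Fernandez [9]. Cobos and Peetre [6] gave them a geometric form. The spaces of a tuple $(A_1,\dots,A_N)$ are placed at the vertices $P_1,\dots,P_N$ of a convex polygon, and each interior point $\theta$ determines a $J$-space and a $K$-space. The definition makes sense for any polytope. The simplex gives Sparr's spaces and the cube gives those of Fernandez. For $N\ge3$ the $J$-space may be strictly smaller than the $K$-space.

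For couples, the behaviour of compact operators under the real method is well understood. After the work of Lions and Peetre [12] and Hayakawa [11], it was shown by Cwikel [8] and by Cobos, Kühn and Schonbek [4] that compactness at one endpoint suffices. Cobos, Fernández-Martínez and Martínez [1] proved a logarithmically convex estimate for the measure of non-compactness. Multilinear results for couples are given in [13, 14].

The corresponding problem for tuples goes back to [6]. Operators from a $J$-space into a $K$-space are treated in [6, 4, 2], and further results are in [7, 10]. For operators between two spaces of the same kind, the results known to us are sufficient conditions tied to approximation hypotheses or to special tuples or polygons. To the best of our knowledge the general question has remained open, even when all $N$ restrictions are compact.

In this paper we answer it completely. Let $S$ be the set of indices $j$ for which $T\colon A_j\to B_j$ is assumed compact. Compactness between the $J$-spaces follows, for all tuples and operators, if and only if
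$$\theta\notin\operatorname{conv}\{P_j:\ j\notin S\}.\tag{J}$$
Call $\{i,k\}$ an *antipodal pair* if some linear functional attains its maximum on the polytope only at $P_i$ and its minimum only at $P_k$. Compactness between the $K$-spaces follows if and only if
$$\theta\notin\operatorname{conv}\{P_j:\ j\notin S\cap\{i,k\}\}\quad\text{for every antipodal pair }\{i,k\}.\tag{K}$$
Thus Sparr's $J$-method needs one compact restriction, while his $K$-method needs all but one. For a regular polygon with at least five vertices, or a cube of dimension at least three, (K) fails at every $\theta$, even if $S$ contains all indices.

Our method comes from the proof of the one-sided theorem of Mastyło and Silva [13, Theorem 3.2], which builds on [5]. There the operator is cut into a central block and outer blocks. The central block is handled by a lemma of Lions–Peetre type. If an outer block failed to be small, compactness would produce a limit vector, and this vector is then shown to be negligible. We apply the same scheme to the sequence spaces behind the $J$- and $K$-methods.

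A couple has two outer blocks, whereas a tuple has one for each ordering of its weights at infinity. We show that the limit vector is always negligible at the first and last vertices of the ordering. At an intermediate vertex it can survive, and this is the source of our examples.

## 2. Definitions and preliminary results

The scalar field $\mathbb K$ is real or complex. Throughout, $P_1,\dots,P_N$ are the vertices of a convex polytope in $\mathbb R^d$, $\theta$ is an interior point, $[N]=\{1,\dots,N\}$, and $1\le q\le\infty$ with conjugate exponent $q'$. Put
$$w_j(t)=2^{\langle t,P_j-\theta\rangle},\qquad t\in\mathbb R^d.$$
Since $\theta$ is interior, there is $c>0$ such that
$$\min_j w_j(t)\le 2^{-c|t|},\qquad \max_j w_j(t)\ge 2^{c|t|}.\tag{2.1}$$
We fix $C_0$ such that $w_j(s)\le C_0w_j(s')$ for all $j$ whenever $\|s-s'\|_\infty\le1$.

A *Banach tuple* $\vec A=(A_1,\dots,A_N)$ consists of Banach spaces continuously embedded in a common Hausdorff topological vector space. Its intersection and sum are $\Delta(\vec A)$ and $\Sigma(\vec A)$. It is *regular* if $\Delta(\vec A)$ is dense in every $A_j$. We write $\|\cdot\|_j$ for the norm of the $j$-th space and set
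$$K(t,a)=\inf\Big\{\sum_j w_j(t)\|a_j\|_j:\ a=\sum_j a_j\Big\},\qquad J(t,u)=\max_j w_j(t)\|u\|_j .$$

The space $K_q(\vec A)$ consists of those $a\in\Sigma(\vec A)$ for which the norm $\|(K(t,a))_{t\in\mathbb Z^d}\|_q$ is finite. The space $J_q(\vec A)$ consists of the sums $a=\sum_{t\in\mathbb Z^d}u_t$ with $u_t\in\Delta(\vec A)$ and $(J(t,u_t))\in\ell_q$. Its norm is the infimum of these $\ell_q$-norms.

By (2.1), $\|u\|_\Sigma\le2^{-c|t|}J(t,u)$, so these series converge absolutely in $\Sigma(\vec A)$. More generally, if vectors $v_\alpha\in\Delta(\vec A)$ are assigned positions $\tau_\alpha\in\mathbb Z^d$, then
$$\Big\|\sum_\alpha v_\alpha\Big\|_{J_q}\le\Big\|\Big(\sum_{\tau_\alpha=\tau}J(\tau,v_\alpha)\Big)_{\tau}\Big\|_q\tag{2.2}$$
whenever the right side is finite.

The notation $T\colon\vec A\to\vec B$ means that $T\colon\Sigma(\vec A)\to\Sigma(\vec B)$ is linear and maps each $A_j$ boundedly into $B_j$. The induced operators $J_q(\vec A)\to J_q(\vec B)$ and $K_q(\vec A)\to K_q(\vec B)$ are denoted by $T_J$ and $T_K$.

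The *measure of non-compactness* $\beta(U)$ of an operator $U$ is the infimum of those $R$ for which the image of the unit ball is covered by finitely many balls of radius $R$. If every sequence in this image has two terms at distance at most $R$, then $\beta(U)\le R$. If the image contains a sequence with mutual distances at least $2R$, then $\beta(U)\ge R$. We write $M_j$ and $\beta_j$ for the norm and the measure of non-compactness of $T\colon A_j\to B_j$.

Call $I\subset[N]$ *separated* if $\theta\notin\operatorname{conv}\{P_j:j\in I\}$. Let $\mathcal C$ be the set of probability vectors $(c_j)$ with $\sum c_jP_j=\theta$. For $m\in[0,\infty)^N$ put
$$D(m)=\max_{(c_j)\in\mathcal C}\prod_j m_j^{c_j}\qquad(0^0=1).$$
This function governs the norm estimates for these methods (see [6, 3]). Clearly $D(m)=0$ if and only if $\{j:m_j>0\}$ is separated.

For an antipodal pair, let $m^{ik}_j=\beta_j$ if $j\in\{i,k\}$, and $m^{ik}_j=M_j$ otherwise. Define
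$$E(M,\beta)=\max_{\{i,k\}\text{ antipodal}}D(m^{ik}).$$
Since $\beta_j\le M_j$, we have $D(\beta_1,\dots,\beta_N)\le E(M,\beta)$.

**Proposition 2.1.**

(i) *If $\varepsilon>C_0D(m)$, there is $s\in\mathbb Z^d$ with $m_j<\varepsilon w_j(s)$ for all $j$.*

(ii) *If $D(m)>0$, there are a non-separated set $I$ and $s\in\mathbb R^d$ with $m_j=D(m)w_j(s)$ for $j\in I$.*

*Proof.* The maximum defining $D$ is attained at one of the finitely many extreme points of $\mathcal C$. In particular $D$ is continuous.

For (i), choose $m'_j>m_j$ with $\varepsilon>C_0D(m')$. Linear programming duality gives $s\in\mathbb R^d$ with $m_j'\le D(m')w_j(s)$ for all $j$. Replace $s$ by a nearest lattice point.

For (ii), let $I$ be the support of a maximizing extreme point $(c_j)$. The points $P_j$, $j\in I$, are affinely independent. Hence $m_j=\lambda w_j(s)$ on $I$ for some $\lambda>0$ and $s$. Taking the geometric mean with weights $c_j$ gives $\lambda=D(m)$. ∎

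A sequence $(t_n)$ in $\mathbb Z^d$ is *ordered* if every ratio $w_j(t_n)/w_l(t_n)$ has a limit in $[0,\infty]$. Every sequence has an ordered subsequence. For an ordered sequence put
$$F^+=\Big\{i:\ \lim_n\frac{w_j(t_n)}{w_i(t_n)}<\infty\ \text{ for all }j\Big\},\qquad F^-=\Big\{k:\ \lim_n\frac{w_j(t_n)}{w_k(t_n)}>0\ \text{ for all }j\Big\},$$
and
$$\Lambda^l_j(n,p)=\frac{w_j(t_n)/w_l(t_n)}{w_j(t_p)/w_l(t_p)}.$$

**Lemma 2.2.** *Let $(t_n)$ be ordered, with $|t_n|\to\infty$.*

(i) *The sets $F^+$ and $F^-$ are disjoint and separated. There is an antipodal pair with $i\in F^+$ and $k\in F^-$.*

(ii) *Let $i\in F^+$, $k\in F^-$ and $\eta>0$. For all large $n$ there are indices $p,p'$ such that*
$$\Lambda^i_j(n,p)\le\begin{cases}2,&j\in F^+,\\ \eta,&j\notin F^+,\end{cases}\qquad \Lambda^k_j(n,p')\le\begin{cases}2,&j\in F^-,\\ \eta,&j\notin F^-.\end{cases}$$

*Proof.* (i) By (2.1), $w_j(t_n)\to\infty$ on $F^+$ and $w_j(t_n)\to0$ on $F^-$. So the sets are disjoint, and for large $n$ the functional $\langle t_n,\cdot\rangle$ separates each of them from $\theta$.

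Choose $u_n\in\mathbb R^d$ with $\|u_n-t_n\|_\infty\le1$ such that the numbers $\langle u_n,P_j\rangle$ are distinct. The same indices $i,k$ give their maximum and minimum for infinitely many $n$. For these $n$ and all $j$,
$$C_0^{-2}w_k(t_n)\le w_j(t_n)\le C_0^2w_i(t_n).$$
Hence $i\in F^+$ and $k\in F^-$.

(ii) The ratio $w_j(t_n)/w_i(t_n)$ has a finite positive limit on $F^+$ and tends to $0$ off $F^+$. Fix a large $p$ and then take $n$ large. The ratio $w_j(t_n)/w_k(t_n)$ has a finite positive limit on $F^-$ and tends to $\infty$ off $F^-$. Given a large $n$, take $p'$ much larger. ∎

## 3. Estimates outside the central block

In this section we prove the key estimates, which concern large values of $|t|$. Let $T\colon\vec A\to\vec B$ and $\varepsilon>0$. We work under one of two hypotheses:

* **(a)** $\varepsilon>C_0E(M,\beta)$;
* **(b)** $\vec B$ is regular and $\varepsilon>C_0D(\beta_1,\dots,\beta_N)$.

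Using Proposition 2.1, we choose the following points of $\mathbb Z^d$:

* a point $s_0$ with $\beta_j<\varepsilon w_j(s_0)$ for all $j$;
* for each separated $I$, a point $s_I$ with $M_j<\varepsilon w_j(s_I)$ for $j\in I$;
* in case (a), for each antipodal pair, a point $s_{ik}$ with $m^{ik}_j<\varepsilon w_j(s_{ik})$ for all $j$.

Let $\mathcal S$ be the set of these points. Its cardinality is bounded in terms of $N$ alone.

**Lemma 3.1.** *Under* (a) *or* (b) *there is $r$ such that*
$$K(t,Ta)\le 8N\varepsilon\,\max_{s\in\mathcal S}K(t+s,a),\qquad t\in\mathbb Z^d,\ |t|>r,\ a\in\Sigma(\vec A).$$

*Proof.* Suppose not. Then there are an ordered sequence with $|t_n|\to\infty$ and vectors $a_n$ such that
$$K(t_n+s,a_n)<1\quad(s\in\mathcal S),\qquad K(t_n,Ta_n)>8N\varepsilon .$$
Take $i,k$ as in Lemma 2.2(i).

Call a sequence $(z_n)$ in $\Sigma(\vec B)$ *$(F,\delta)$-small* if $z_n=\sum_jz_{j,n}$, where all the numbers $w_j(t_n)\|z_{j,n}\|_j$ are bounded by one constant $L$, and
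$$\sum_{j\in F}w_j(t_n)\|z_{j,n}\|_j\le\delta .$$
Decomposing $a_n$ at $t_n+s_{F^\pm}$ shows that $(Ta_n)$ is both $(F^+,\varepsilon)$-small and $(F^-,\varepsilon)$-small.

*Step 1: fixed vectors.* Let $(l,F)$ be $(i,F^+)$ or $(k,F^-)$, and let $y\in\Sigma(\vec B)$. We claim that
$$\big(y/w_l(t_n)\big)_n\text{ is }(F,\delta)\text{-small}\ \Longrightarrow\ \limsup_n K\big(t_n,y/w_l(t_n)\big)\le2\delta.\tag{3.1}$$
Indeed, the decomposition with index $p$ reads $y=w_l(t_p)\sum_jz_{j,p}$. Therefore
$$K\big(t_n,y/w_l(t_n)\big)\le\sum_j\Lambda_j^l(n,p)\,w_j(t_p)\|z_{j,p}\|_j .$$
By Lemma 2.2(ii), for large $n$ a suitable $p$ makes this at most $2\delta+NL\eta$. As $\eta$ is arbitrary, (3.1) follows.

*Step 2: case* (a). Write $a_n=\sum_ja_{j,n}$ with $\sum_jw_j(t_n+s_{ik})\|a_{j,n}\|_j<1$, and put $b_{j,n}=Ta_{j,n}$. The numbers $w_j(t_n)\|b_{j,n}\|_j$ are bounded, and
$$\sum_{j\ne i,k}w_j(t_n)\|b_{j,n}\|_j\le\varepsilon .$$
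For $l\in\{i,k\}$ we have $\beta_l<\varepsilon w_l(s_{ik})$. After passing to a subsequence, there are therefore $y_l\in B_l$ with
$$\|w_l(t_n)b_{l,n}-y_l\|_l\le\varepsilon\quad\text{for all }n.$$
Now
$$\frac{y_i}{w_i(t_n)}=\Big(\frac{y_i}{w_i(t_n)}-b_{i,n}\Big)+Ta_n-\sum_{j\neq i}b_{j,n}.$$
Since $k\notin F^+$, this sequence is $(F^+,3\varepsilon)$-small. In the same way, $(y_k/w_k(t_n))$ is $(F^-,3\varepsilon)$-small. Moreover,
$$K\Big(t_n,\,Ta_n-\frac{y_i}{w_i(t_n)}-\frac{y_k}{w_k(t_n)}\Big)\le3\varepsilon.$$
By (3.1), $\limsup K(t_n,Ta_n)\le15\varepsilon<8N\varepsilon$, a contradiction.

*Step 3: case* (b). Decompose $a_n$ at $t_n+s_0$ and define $b_{j,n}$ as before. After passing to a subsequence, $\|w_j(t_n)b_{j,n}-y_j\|_j\le\varepsilon$ for all $j$ and $n$. By regularity we may take $y_j\in\Delta(\vec B)$. For $j\notin F^-$,
$$K(t_n,b_{j,n})\le\varepsilon+\frac{w_k(t_n)}{w_j(t_n)}\|y_j\|_k=\varepsilon+o(1).$$
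For $j\in F^-$, put $\gamma_j=\lim w_k(t_n)/w_j(t_n)$ and $h_{j,n}=\gamma_jy_j/w_k(t_n)-b_{j,n}$. Then $w_j(t_n)\|h_{j,n}\|_j\le\varepsilon+o(1)$. With $y=\sum_{j\in F^-}\gamma_jy_j$,
$$\frac y{w_k(t_n)}=Ta_n-\sum_{j\notin F^-}b_{j,n}+\sum_{j\in F^-}h_{j,n}.$$
After finitely many terms are dropped, this sequence is $(F^-,(N+2)\varepsilon)$-small. Its distance from $Ta_n$ in the norm $K(t_n,\cdot)$ is at most $N\varepsilon+o(1)$. By (3.1), $\limsup K(t_n,Ta_n)\le(3N+4)\varepsilon<8N\varepsilon$, again a contradiction. ∎

We turn to the $J$-method.

**Lemma 3.2.** *Under* (a) *there is $r$ with the following property. For $t\in\mathbb Z^d$ with $|t|>r$ and $u\in\Delta(\vec A)$, we can write $Tu=v_1+v_2+v_3$, where $v_\nu\in\Delta(\vec B)$ and*
$$J(t-\sigma_\nu,v_\nu)\le4\varepsilon J(t,u)\quad\text{for some }\sigma_\nu\in\mathcal S.$$

*Proof.* Otherwise there are an ordered sequence with $|t_n|\to\infty$ and vectors $u_n$ with $J(t_n,u_n)=1$ such that no $z_n=Tu_n$ has this decomposition. We have $w_j(t_n)\|z_n\|_j\le M_j$. Take $i,k$ as in Lemma 2.2(i). After passing to a subsequence,
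$$\|w_l(t_n)z_n-w_l(t_p)z_p\|_l\le2\varepsilon w_l(s_{ik}),\qquad l\in\{i,k\},\tag{3.2}$$
for all $n,p$.

Choose $0<\eta\le1$ with $\eta M_j\le\varepsilon w_j(s)$ for all $j$ and all $s\in\mathcal S$. For a large $n$, take $p,p'$ from Lemma 2.2(ii) and put
$$v_2=\frac{w_i(t_p)}{w_i(t_n)}z_p,\qquad v_3=\frac{w_k(t_{p'})}{w_k(t_n)}z_{p'},\qquad v_1=z_n-v_2-v_3 .$$
Then
$$w_j(t_n)\|v_2\|_j\le M_j\Lambda^i_j(n,p),\qquad w_j(t_n)\|v_3\|_j\le M_j\Lambda_j^k(n,p').$$
Consequently $J(t_n-s_{F^+},v_2)\le2\varepsilon$ and $J(t_n-s_{F^-},v_3)\le2\varepsilon$.

For $j\ne i,k$ we have $w_j(t_n)\|v_1\|_j\le4M_j$, because $F^+\cap F^-=\emptyset$. For $j\in\{i,k\}$, (3.2) and the choice of $\eta$ give $w_j(t_n)\|v_1\|_j\le3\varepsilon w_j(s_{ik})$. Hence $J(t_n-s_{ik},v_1)\le4\varepsilon$, a contradiction. ∎

When a restriction is actually compact, the intermediate vertices can also be used for the $J$-method. We prove this for multilinear operators. As in [13], the notation $T\colon\vec A^1\times\dots\times\vec A^m\to\vec B$ means that $T$ is a bounded $m$-linear map from $\prod_l\Sigma(\vec A^l)$ to $\Sigma(\vec B)$ whose restrictions $\prod_lA^l_j\to B_j$ are bounded.

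**Lemma 3.3.** *Suppose these restrictions have norm at most $1$ and are compact for $j\in S$, where $S$ satisfies* (J). *Let $\varepsilon>0$. For each separated $I$, fix $s_I\in\mathbb Z^d$ with $1<\varepsilon w_j(s_I)$ on $I$. Then there is $r$ with the following property. If $t^1,\dots,t^m\in\mathbb Z^d$, $\max_l|t^l|>r$, $t=\sum_lt^l$ and $u^l\in\Delta(\vec A^l)$, then $T(u^1,\dots,u^m)=v+v'$, where $v,v'\in\Delta(\vec B)$ and*
$$\max\{J(t-s_I,v),\,J(t-s_{I'},v')\}\le3\varepsilon\prod_lJ(t^l,u^l)$$
*for some separated sets $I,I'$.*

*Proof.* Suppose the assertion fails for $t_n^l,u_n^l$ with $J(t^l_n,u_n^l)=1$. We may assume that each $(t^l_n)_n$ is ordered and that at least one of them tends to infinity. Let $F$ be the intersection of their sets $F^+$. It is separated by Lemma 2.2. Put $t_n=\sum_lt^l_n$, $z_n=T(u^1_n,\dots,u_n^m)$ and $s=s_{[N]\setminus S}$. Since
$$w_j(t_n)z_n=T\big(w_j(t^1_n)u^1_n,\dots,w_j(t^m_n)u^m_n\big),$$
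these vectors lie in the unit ball of $B_j$. We may assume that they converge in $B_j$ for each $j\in S$.

Let $j\notin F$. Then for some $l$,
$$\|w_j(t^l_n)u_n^l\|_\Sigma\le \frac{w_j(t_n^l)}{\max_iw_i(t_n^l)}\to0.$$
Hence $w_j(t_n)z_n\to0$ in $\Sigma(\vec B)$. As $B_j$ embeds injectively in $\Sigma(\vec B)$, it follows that
$$w_j(t_n)\|z_n\|_j\to0,\qquad j\in S\setminus F.\tag{3.3}$$
If $F=\emptyset$, then $J(t_n-s,z_n)\le\varepsilon$ for large $n$, a contradiction.

Otherwise fix $i\in F$. The limits $\alpha_j=\lim w_j(t_n)/w_i(t_n)$ are finite, and they are positive exactly on $F$. Put $x_n=w_i(t_n)z_n$. This sequence converges in $B_j$ for $j\in S\cap F$. Fix $p$ so large that
$$\alpha_j\|x_p\|_j<2\quad(j\in F),\qquad \alpha_j\lim_n\|x_n-x_p\|_j<\varepsilon w_j(s)\quad(j\in S\cap F).$$
Let $v'_n=x_p/w_i(t_n)$ and $v_n=z_n-v_n'$. Then $w_j(t_n)\|v_n'\|_j\to\alpha_j\|x_p\|_j$, and this limit is zero off $F$. Thus $J(t_n-s_F,v'_n)\le2\varepsilon$ for large $n$.

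Also, for large $n$, the number $w_j(t_n)\|v_n\|_j$ is at most $3$ for every $j$. For $j\in S$ it is at most $\varepsilon w_j(s)$, by (3.3) and the choice of $p$. Hence $J(t_n-s,v_n)\le3\varepsilon$, a contradiction. ∎

## 4. Compactness theorems for the $J$- and $K$-methods

We first combine the estimates of Section 3 with a treatment of the central block.

**Theorem 4.1.** *There is a constant $C$, depending only on the polytope and $\theta$, such that for all Banach tuples and all $T\colon\vec A\to\vec B$,*
$$\max\{\beta(T_J),\,\beta(T_K)\}\le C\,E(M,\beta).$$
*If $\vec B$ is regular, then $\beta(T_K)\le C\,D(\beta_1,\dots,\beta_N)$.*

*Proof.* Let $\varepsilon$ satisfy (a) or (b), and take $r$ from Lemma 3.1. Let $(a_n)$ lie in the unit ball of $K_q(\vec A)$. There are only finitely many lattice points with $|t|\le r$. After passing to a subsequence, there are numbers $\xi_t$ with $\|(\xi_t)_{|t|\le r}\|_q\le2$ and $K(t+s_0,a_n)<\xi_t$ for all $n$.

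For each such $t$, decompose $a_n$ at $t+s_0$ and use $\beta_j<\varepsilon w_j(s_0)$. Along a further subsequence,
$$K(t,Ta_n-Ta_p)\le2N\varepsilon\xi_t,\qquad|t|\le r .$$
Applying Lemma 3.1 to $a_n-a_p$ for $|t|>r$, we get
$$\|Ta_n-Ta_p\|_{K_q}\le4N\varepsilon+16N|\mathcal S|\varepsilon .$$
This proves both estimates for $T_K$.

Now assume (a), take $r$ from Lemma 3.2, and let $a_n=\sum_tu_{t,n}$ with $\|(J(t,u_{t,n}))_t\|_q\le2$. By Lemma 3.2 and (2.2),
$$\Big\|\sum_{|t|>r}Tu_{t,n}\Big\|_{J_q}\le24|\mathcal S|\varepsilon .$$
Along a subsequence there are numbers $\xi_t$ with $\|(\xi_t)_{|t|\le r}\|_q\le3$ and $J(t,u_{t,n})\le\xi_t$ for $|t|\le r$. Along a further subsequence,
$$J(t-s_0,Tu_{t,n}-Tu_{t,p})\le2\varepsilon\xi_t,\qquad |t|\le r.$$
Thus $\|Ta_n-Ta_p\|_{J_q}\le(6+48|\mathcal S|)\varepsilon$, which gives the estimate for $T_J$. ∎

**Theorem 4.2.** *Let $T\colon\vec A^1\times\dots\times\vec A^m\to\vec B$ have compact restrictions for $j\in S$, where $S$ satisfies* (J). *If $1\le q_l,q\le\infty$ and $\sum_l1/q_l'=1/q'$, then*
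$$T\colon J_{q_1}(\vec A^1)\times\dots\times J_{q_m}(\vec A^m)\to J_q(\vec B)$$
*is compact.*

*Proof.* Normalize the restrictions to have norm at most $1$. Fix $\varepsilon>0$ and take $r$ from Lemma 3.3. Let $a^l=\sum_tu^l_t$ with $\|(J(t,u^l_t))_t\|_{q_l}\le1$. Then
$$T(a^1,\dots,a^m)=\sum_{t^1,\dots,t^m}T(u^1_{t^1},\dots,u^m_{t^m}),$$
with absolute convergence in $\Sigma(\vec B)$. Split each term with $\max_l|t^l|>r$ by Lemma 3.3. By (2.2) and Young's convolution inequality, the sum of these terms has norm at most $6\cdot2^N\varepsilon$ in $J_q(\vec B)$.

Each of the finitely many remaining terms ranges over a set that is bounded in $\Delta(\vec B)$ and precompact in $B_j$ for $j\in S$. Such a set is precompact in $J_q(\vec B)$. Indeed, by (J), for each $\eta>0$ there is $s\in\mathbb Z^d$ with $w_j(s)\le\eta$ off $S$, and then
$$\|z\|_{J_q}\le J(s,z)\le\eta\max_j\|z\|_j+\max_{j\in S}w_j(s)\|z\|_j .$$
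So the image of the product of the open unit balls lies within $6\cdot 2^N\varepsilon$ of a precompact set. Since $\varepsilon$ is arbitrary, $T$ is compact. ∎

The following examples show that these theorems cannot be improved.

**Proposition 4.3.** *Let $I$ be non-separated, let $\{i,k\}$ be an antipodal pair, and let $0<\eta<1$. Put $I'=I\setminus\{i,k\}$. In each of the two cases below there is $T\colon\vec A\to\vec B$ with $M_j\le1$ for $j\in I$, and with $M_j\le\eta$ and $\beta_j=0$ for $j\notin I$, such that:*

(i) *all the spaces are Hilbert spaces, $\beta_j=0$ for $j\in I'$, and $\beta(T_K)\ge1/12$;*

(ii) *$\beta_j\le\eta$ for $j\in I'$, and $\beta(T_J)\ge1/12$.*

*Proof.* Let $p=q$ in case (i) and $p=q'$ in case (ii).

*Step 1: a scalar function.* For $\rho\ge1$, put $\sigma_j(\rho)=1$ on $I$ and $\sigma_j(\rho)=\rho$ off $I$. Define
$$\phi_\rho(s)=\min_j\sigma_j(\rho)w_j(s),\qquad\kappa(\rho)=\|\phi_\rho\|_{\ell_p(\mathbb Z^d)} .$$
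We have $\phi_\rho(0)=1$. Since $I$ is not separated, $\phi_\rho(s)\le\min\{1,\rho2^{-c|s|}\}$. Therefore
$$1\le\kappa(\rho)\le C(1+\log\rho)^d.$$
Put $R_n=2n/\eta$. There is $\rho_n\ge1$ with $\kappa(R_n\rho_n)\le2\kappa(\rho_n)$, since otherwise $\kappa(R_n^h)\ge2^h$ for every $h\in\mathbb N$. Write $\kappa_n=\kappa(\rho_n)$.

Choose $r_n$, and then a decreasing sequence $\delta_n>0$, such that
$$\sum_{|s|>r_n}R_n\rho_n2^{-c|s|}\le1,\qquad\delta_n\sum_{|s|\le r_n}\big(w_i(s)+w_k(s)\big)\le1 .$$
Then the function
$$\psi_n(s)=\min\Big\{\phi_{R_n\rho_n}(s)+\delta_n\big(w_i(s)+w_k(s)\big),\ R_n\rho_n2^{-c|s|}\Big\}$$
satisfies $\|\psi_n\|_p\le2\kappa_n+2\le4\kappa_n$.

*Step 2: the weights.* Since the pair is antipodal, there are $u\in\mathbb Z^d$ and $0<\tau<1$ such that $w_k(u)\le\tau w_j(u)$ and $w_j(u)\le\tau w_i(u)$ for all $j\ne i,k$. Put $t_n=l_nu$, where the integers $l_n$ increase so fast that
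$$\tau^{\,l_n-l_{n-1}}\max_{m\le n}R_m\rho_m\le2^{-n}\delta_n,\qquad n\ge2 .$$
Define weights on $\mathbb N$ by $v_j(n)=\sigma_j(\rho_n)/w_j(t_n)$. For $j\in I'$, let $y_j$ be the sequence $(1/v_j(m))_m=(w_j(t_m))_m$. The $n$-th unit vector can be written as
$$e_n=v_j(n)y_j-y'-y'',\tag{4.1}$$
where $y'$ and $y''$ are the restrictions of $v_j(n)y_j$ to $m<n$ and to $m>n$. By the choice of $l_n$,
$$\begin{aligned}
w_k(t_n)\sum_mR_mv_k(m)|y'_m|&\le\sum_{m<n}R_m\rho_m\tau^{\,l_n-l_m}\le\delta_n,\\
w_i(t_n)\sum_mR_mv_i(m)|y''_m|&\le\sum_{m>n}R_m\rho_m\tau^{\,l_m-l_n}\le\delta_n .
\end{aligned}\tag{4.2}$$

Below, $\ell_h(v)$ is the space of sequences $x$ with $(v(m)x_m)\in\ell_h$, and $Rv$ is the weight $(R_mv(m))_m$. In both examples $T$ is the inclusion.

*Step 3: proof of* (i). Define the spaces by the following table.

| | $A_j$ | $B_j$ |
|---|---|---|
| $j\notin I$ | $\ell_2(Rv_j)$ | $\ell_2(v_j)$ |
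| $j\in I\cap\{i,k\}$ | $\ell_2(v_j)$ | $\ell_2(v_j)$ |
| $j\in I'$ | $\mathbb Ky_j\oplus\ell_2(Rv_j)$ | $\mathbb Ky_j\oplus\ell_2(v_j)$ |

In the last row the sums are algebraically direct, since $y_j\notin\ell_2(v_j)$. We make them orthogonal, with $\|y_j\|=1$. The bounds on $M_j$ hold, and the inclusions in the first and last rows are compact because $R_n\to\infty$.

Every $A_j$ satisfies $\|x\|_{A_j}\le\sum_mR_mv_j(m)|x_m|$. Placing $e_n$ in a single space shows that $K(t_n+s,e_n;\vec A)$ is at most $R_n\rho_nw_j(s)$ for every $j$, and at most $w_j(s)$ for $j\in I\cap\{i,k\}$. For $j\in I'$, place the three terms of (4.1) in $A_j$, $A_k$ and $A_i$. By (4.2),
$$K(t_n+s,e_n;\vec A)\le w_j(s)+\delta_n\big(w_i(s)+w_k(s)\big).$$
Altogether $K(t_n+s,e_n;\vec A)\le\psi_n(s)$, so $\|e_n\|_{K_q(\vec A)}\le4\kappa_n$.

On the other hand, $v_j(n)|x_n|\le\sqrt2\,\|x\|_{B_j}$ for all $j$. Hence
$$K(t_n+s,x;\vec B)\ge\frac{|x_n|\phi_{\rho_n}(s)}{\sqrt2},\qquad \|x\|_{K_q(\vec B)}\ge\frac{\kappa_n|x_n|}{\sqrt2}.$$
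The vectors $e_n/(4\kappa_n)$ lie in the unit ball of $K_q(\vec A)$, and their mutual distances in $K_q(\vec B)$ exceed $1/6$.

*Step 4: proof of* (ii). Let $A_j=\ell_1(1/v_j)$ for all $j$. Let $B_j=\ell_1(1/(Rv_j))$ for $j\notin I$, and $B_j=A_j$ for $j\in I\cap\{i,k\}$. For $j\in I'$, let $B_j$ be $A_j$ with the equivalent norm
$$\|x\|_{B_j}=\max\Big\{\Big|\sum_m y_j(m)x_m\Big|,\ \frac\eta2\|x\|_{A_j}\Big\}.$$
For such $j$, subtracting $\big(\sum_my_j(m)x_m\big)v_j(1)e_1$ from $x$ shows that $\beta_j\le\eta$. The other assertions about $M_j$ and $\beta_j$ are immediate.

We have $J(t,e_n;\vec A)=1/\phi_{\rho_n}(-t-t_n)$. Write $e_n=\sum_t\lambda_te_n$, with $\sum_t\lambda_t=1$ and $(\lambda_t)$ extremal in Hölder's inequality. This gives $\|e_n\|_{J_q(\vec A)}\le1/\kappa_n$.

Every $B_j$ satisfies $|z_m|\le R_mv_j(m)\|z\|_{B_j}$. For $z\in\Delta(\vec B)$ we also have $\|z\|_{B_j}\le w_j(t_n+s)J(-t_n-s,z)$. Thus $|z_n|$ is at most $J(-t_n-s,z)$ times each of the following numbers:

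* $R_n\rho_nw_j(s)$, for any $j$;
* $w_j(s)$, for $j\in I\cap\{i,k\}$;
* $w_j(s)+\delta_n(w_i(s)+w_k(s))$, for $j\in I'$, by pairing $z$ with (4.1) and using (4.2).

Hence $|z_n|\le\psi_n(s)J(-t_n-s,z)$. The coordinate functionals are continuous on $\Sigma(\vec B)$, so Hölder's inequality gives $|x_n|\le4\kappa_n\|x\|_{J_q(\vec B)}$. The vectors $\kappa_ne_n$ lie in the unit ball of $J_q(\vec A)$, and their mutual distances in $J_q(\vec B)$ are at least $1/4$. ∎

We can now state the main result.

**Theorem 4.4.** *Let $S\subset[N]$ and $1\le q\le\infty$. Consider all Banach tuples and all $T\colon\vec A\to\vec B$ such that $T\colon A_j\to B_j$ is compact for $j\in S$.*

(i) *$T_J$ is always compact if and only if* (J) *holds.*

(ii) *$T_K$ is always compact if and only if* (K) *holds. If* (K) *fails, there is a counterexample with tuples of Hilbert spaces.*

(iii) *If* (J) *holds and $\vec B$ is regular, then $T_K$ is compact.*

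*Proof.* (i) Sufficiency is Theorem 4.2 with $m=1$. If (J) fails, apply Proposition 4.3(ii) with $I=[N]\setminus S$ and any antipodal pair.

(ii) Under (K) we have $E(M,\beta)=0$, and Theorem 4.1 applies. If (K) fails for $\{i,k\}$, apply Proposition 4.3(i) with $I=[N]\setminus(S\cap\{i,k\})$. The resulting operator is compact at every index outside $I\cap\{i,k\}=\{i,k\}\setminus S$. In particular it is compact at every index in $S$.

(iii) Under (J) we have $D(\beta_1,\dots,\beta_N)=0$, and Theorem 4.1 applies. ∎

The first estimate in Theorem 4.1 is optimal for every choice of the data.

**Theorem 4.5.** *Let $0<\beta_j\le M_j$ be given numbers. For each of the two methods there is $T\colon\vec A\to\vec B$ whose restrictions have norms at most $M_j$ and measures of non-compactness at most $\beta_j$, and whose interpolated operator has measure of non-compactness at least $E(M,\beta)/(12C_0)$. For the $K$-method, the $\beta_j$ are also allowed to vanish.*

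*Proof.* We may assume that $\delta=E(M,\beta)=D(m^{ik})$ is positive. By Proposition 2.1(ii), there are a non-separated set $I$ and $s\in\mathbb R^d$ with $m^{ik}_j=\delta w_j(s)$ on $I$. Take the example of Proposition 4.3, and multiply the norm of each $B_j$ by $\delta w_j(s)$. For small $\eta$, the restrictions satisfy the required bounds.

The rescaling replaces $K(t,\cdot)$ by $\delta K(t+s,\cdot)$ and $J(t,\cdot)$ by $\delta J(t+s,\cdot)$. Comparing $s$ with a nearest lattice point, we see that the norms of $K_q(\vec B)$ and $J_q(\vec B)$ are multiplied by at least $\delta/C_0$. ∎

We conclude with applications to the classical methods. In a simplex, all pairs of vertices are antipodal and all proper subsets of $[N]$ are separated. This gives the following result.

**Corollary 4.6 (Sparr's methods).** *Let the polytope be a simplex, and let $\theta_j$ be the barycentric coordinates of $\theta$. One compact restriction implies that $T_J$ is compact. Compactness of the restrictions with $j\in S$ always implies compactness of $T_K$ if and only if $|S|\ge N-1$. For both methods, the estimate*
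$$\beta(T_J),\ \beta(T_K)\le C\max_{i\ne k}\ \beta_i^{\theta_i}\beta_k^{\theta_k}\prod_{j\ne i,k}M_j^{\theta_j}$$
*holds and is optimal in the sense of Theorem 4.5.*

For $N=2$ this is the estimate of [1]. For $N\ge3$ it shows that the one-sided theorem for the $J$-method has no quantitative form. The operator $T_J$ is compact when $\beta_1=0$, but $\beta(T_J)$ can stay bounded away from zero as $\beta_1\to0$ with all $M_j\le1$.

**Corollary 4.7 (Fernandez and Cobos–Peetre methods).**

(i) *Let the polytope be a square. If $\theta$ lies on neither diagonal, then* (K) *holds if and only if $S$ contains the two vertices of the square belonging to the triangle, cut out by the diagonals, in which $\theta$ lies.*

(ii) *In each of the following cases there are tuples of Hilbert spaces and an operator whose $N$ restrictions are all compact, while $T_K$ is not compact:*

* *a square, with $\theta$ on a diagonal;*
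* *a regular polygon with $N\ge5$, and any $\theta$;*
* *a cube of dimension $d\ge3$, and any $\theta$.*

*Proof.* Call an index $i$ *essential* if $[N]\setminus\{i\}$ is separated, that is, if $c_i>0$ throughout $\mathcal C$.

Let $P_i,P_k$ be non-adjacent vertices of one of these polytopes. The segment joining them meets the convex hull of the other vertices. So there is a vector $(g_j)$ with $\sum g_j=0$, $\sum g_jP_j=0$, $g_i,g_k>0$, and $g_j\le0$ otherwise. Subtracting a suitable multiple of $(g_j)$ from an element of $\mathcal C$ shows that $i$ and $k$ are not both essential. Hence essential vertices are pairwise adjacent, and there are at most two of them.

Suppose that neither $i$ nor $k$ is essential. Take one element of $\mathcal C$ vanishing at $i$ and one vanishing at $k$. Some convex combination of them has its $i$-th and $k$-th coordinates proportional to $(g_i,g_k)$. Subtracting a multiple of $(g_j)$ shows that $[N]\setminus\{i,k\}$ is not separated.

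In all the polytopes considered, antipodal vertices are non-adjacent. Thus (K) says precisely that every antipodal pair contains an essential index belonging to $S$.

For the square, the antipodal pairs are the two diagonals. The pair on one diagonal contains an essential index exactly when $\theta$ is off the other diagonal. This proves (i), and shows that (K) fails in the first case of (ii).

A cube with $d\ge3$, or a regular polygon with even $N\ge6$, has at least three disjoint antipodal pairs. A regular polygon with odd $N\ge5$ has $N$ antipodal pairs, and each vertex lies in two of them. In all these cases two vertices cannot meet every pair. So (K) fails for $S=[N]$, and Theorem 4.4(ii) completes the proof. ∎
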